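\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Id}{\mathrm{Id}}

\title{Bounds on the size of sigmoid circuits with unrestricted weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We use the Khovanskii--Rolle method and the entropy of subset sums to obtain
 the lower bound
\[
   \Omega\bigl(n^{1/3}/\log n\bigr)
\]
 for the number of gates in a sigmoid circuit that computes the inner product
 modulo two on $n$ bits. The depth and the real weights are arbitrary, and no
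 margin is assumed. This improves the exponent $1/4$ in Koiran's lower bound of
 1996 for an explicit function. The bound also holds for circuits that are
 correct on any fixed fraction of the inputs greater than one half.
\end{abstract}
\maketitle

\section*{Introduction}

In~\cite{GT}, a linear lower bound was given for the number of threshold gates
needed to compute the inner product modulo two. Under suitable bounds on weights
and margins, sigmoid gates can be simulated by threshold gates~\cite{MSS}.
Without such bounds one wire may carry arbitrarily many bits, and lower bounds
are much harder to prove. Karpinski and Macintyre~\cite{KM} used Khovanskii's
theory of fewnomials~\cite{Kh} to show that a circuit with $s$ sigmoid gates and
$p$ adjustable parameters has VC dimension $O(s^2p^2)$. From this,
Koiran~\cite{Ko} deduced that an explicit function of $n$ bits, the selection
function, requires
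\[
   \Omega\bigl(n^{1/4}\bigr)
\]
sigmoid gates. Li, Reichman, Williams, and Wu~\cite{LRWW} recently sharpened the
VC estimate in depth two, where it gives a nearly linear lower bound. For
arbitrary depth, we know of no improvement of the exponent $1/4$.

We show that a sigmoid circuit of any depth for the inner product modulo two has
\begin{equation}\label{Eq:bound}
   \Omega\bigl(n^{1/3}/\log n\bigr)
\end{equation}
gates, even when it need only be correct on $51\%$ of the inputs. As
$O(\sqrt{n\log n})$ gates suffice, the true exponent for this function lies
between $1/3$ and $1/2$. We do not determine it. The bound~\eqref{Eq:bound}
comes from a structure theorem: on almost all inputs, the output of a circuit
with $o(n^{1/3}/\log n)$ gates is determined by the integer parts of a few affine
forms whose joint entropy is $o(n)$.

A circuit with $s$ gates decides on which side of a hypersurface in $\R^s$ a
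subset sum of $n$ vectors lies. The argument through VC dimension intersects $s$
translates of this hypersurface. These involve $s^2$ exponentials, for which
Khovanskii's bound is $2^{O(s^4)}$. Our key idea is to use a single copy of the
hypersurface and its iterated Jacobians, which all share the same $s$
exponentials. In suitable coordinates, subset sums spread out in every direction
at many scales, and a count with the Jacobians shows that the hypersurface cannot
stay close to more than a few of them.

The method of following curves until a Jacobian degenerates is
Khovanskii's~\cite{Kh}. Entropy across scales, and its Gaussian smoothing, are
familiar from the study of self-similar measures~\cite{BV,Ho}. Our variational
choice of coordinates is analogous to Forster's~\cite{Fo}, and our concentration
estimate rests on an inequality of Marton~\cite{Ma}.

Section 1 contains the lower bound, its reduction to the structure theorem, and
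the statement of the geometric estimate behind that theorem. Sections 2 and 3
prove these last two results.

\section{Sigmoid circuits and Pfaffian hypersurfaces}

Let $\sigma(t)=1/(1+e^{-t})$. A {\it sigmoid circuit} with $s$ gates and input
$x\in\{0,1\}^n$ computes
\begin{equation}\label{Eq:circuit}
   z_i\ =\ b_i+\sum_{k=1}^n a_{ik}x_k+\sum_{l<i}w_{il}\,\sigma(z_l)\,,
   \qquad i=1,\dotsc,s\,,
\end{equation}
where the coefficients are arbitrary real numbers. Its output is $1$ if $z_s>0$
and $0$ otherwise. For $n=2m$ and $x=(x',x'')$ with $x',x''\in\{0,1\}^m$, set
$\IP(x):=\sum_k x'_kx''_k \bmod 2$.

\begin{theorem}\label{Thm:main}
 There is a constant $c>0$ with the following property. Let
 $0<\varepsilon\leq\frac12$, and let $n$ be even and sufficiently large in terms
 of $\varepsilon$. A sigmoid circuit that agrees with $\IP$ on a fraction at
 least $\frac12+\varepsilon$ of $\{0,1\}^n$ has at least
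 $c\,\varepsilon^{2/3}n^{1/3}/\log n$ gates.
\end{theorem}

Analytic functions $\varphi_1,\dotsc,\varphi_s$ on $\R^s$ form a
{\it Pfaffian chain} of degree $\alpha\geq1$ if each
$\partial\varphi_i/\partial y_k$ is a polynomial of degree at most $\alpha$ in
$y,\varphi_1,\dotsc,\varphi_i$. A polynomial of degree at most $\beta\geq1$ in
$y,\varphi_1,\dotsc,\varphi_s$ is a {\it Pfaffian function} of degree $\beta$.
Its partial derivatives have degree $\alpha+\beta-1$. We say that it has
{\it format $s$} if $\alpha,\beta\leq 2^s$. Linear changes of coordinates
preserve the format.

In~\eqref{Eq:circuit}, replace $\sum_k a_{ik}x_k$ by a variable $y_i$, and put
$\varphi_i:=\sigma(z_i)$. Since $\sigma'=\sigma(1-\sigma)$, induction shows that
$\partial\varphi_i/\partial y_k$ is a polynomial of degree at most $2i$ in
$\varphi_1,\dotsc,\varphi_i$. Thus $F:=z_s$ has format $s$, and the circuit
outputs $1$ exactly when $F(Ax)>0$, where $A=(a_{ik})$. Any other fixed
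activation that is Pfaffian on all of $\R$, such as $\tanh$, $\arctan$, softplus,
or GELU, gives format $O(s)$ after adding dummy variables. Our proof of
Theorem~\ref{Thm:main} therefore covers these too.

From now on $x$ is uniformly distributed on $\{0,1\}^n$. We write $H$ for entropy
and $I$ for mutual information, with natural logarithms. Their standard
properties may be found in~\cite{CT}. Implied constants are absolute, and integer
parts of vectors are taken coordinatewise.

\begin{theorem}\label{Thm:sketch}
 Let $n\geq2$, let $F$ have format $s$, and let $A$ be a real $s\times n$ matrix.
 Let $f(x)=1$ if $F(Ax)>0$ and $f(x)=0$ otherwise. Then there are an affine map
 $L\colon\R^n\to\R^s$ and a function $\bar f\colon\Z^s\to\{0,1\}$ such that
\[
   \Pr\bigl[f(x)\neq\bar f(\lfloor Lx\rfloor)\bigr]\leq\frac3n
   \qquad\mbox{and}\qquad
   H(\lfloor Lx\rfloor)=O\bigl(\sqrt n\,(s\log n)^{3/2}\bigr)\,.
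\]
\end{theorem}

\begin{proof}[Proof of Theorem~$\ref{Thm:main}$]
 We may assume that $s\leq n^{1/3}$. Apply Theorem~\ref{Thm:sketch} to the
 function $f$ computed by the circuit, and put $V:=\lfloor Lx\rfloor$. A standard
 discrepancy argument shows that $\IP$ is balanced on the large fibers of $V$.

 A fiber is defined by $s$ conditions of the form
 $t\leq\ell'(x')+\ell''(x'')<t+1$. For one such condition, number the $2^m$
 vectors $x'$ in order of the value of $\ell'$. For fixed $x''$, the solutions
 $x'$ form an interval, which is a disjoint union of at most $2m+2$ dyadic
 intervals. Each $x'$ lies in $m+1$ dyadic intervals. So the indicator of the
 condition is the scalar product of a vector depending on $x'$ with a vector
 depending on $x''$, both of length at most $\sqrt{2m+2}$. Tensor products give
 such a representation for the fiber, with lengths at most $(2m+2)^{s/2}$. The
 matrix $\bigl((-1)^{\IP(x',x'')}\bigr)$ has operator norm $2^{m/2}$, and so
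\[
   \bigl|\E\bigl[(-1)^{\IP(x)}\mathbf 1_{V=v}\bigr]\bigr|\ \leq\
   2^{-m/2}(2m+2)^s\qquad\mbox{for every }v\,.
\]
 At most $2^{m/4}$ values of $V$ have probability at least $2^{-m/4}$. By
 Markov's inequality, the others have total probability at most $12H(V)/n$. Hence
\[
   2\varepsilon\ \leq\ \E\,(-1)^{f(x)+\IP(x)}\ \leq\
   \frac6n+\frac{12H(V)}n+2^{-m/4}(2m+2)^s\,.
\]
 For large $n$ this gives $H(V)\geq\varepsilon n/12$, and therefore
 $(s\log n)^{3/2}=\Omega(\varepsilon\sqrt n)$.
\end{proof}

\begin{rem}
 The upper bound in the Introduction uses bit extraction, as in~\cite{KS}. Take
 $t=O(\log n)$ with $2^t>m$, and cut $x'$ and $x''$ into $b$ blocks of
 $k=\lceil m/b\rceil$ bits, padding with zeros. Read the blocks as integers in
 base $2^t$, reversing those of $x''$. The sum of the $b$ products of
 corresponding blocks has no carries, and its middle digit is
 $\sum_i x'_ix''_i$. Its bits can be extracted from the top down by $2tk$
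 threshold gates. On a finite set, each product and each threshold can be
 approximated arbitrarily well by $O(1)$ sigmoid gates. This uses
 $O(b+tk)=O(\sqrt{n\log n})$ gates for a suitable $b$.
\end{rem}

We now state the geometric estimate needed for Theorem~\ref{Thm:sketch}. Let $n$
be larger than a suitable absolute constant, let $s\leq n$, and set
\[
   \omega:=n^{-9}\,,\qquad \delta:=n^{-12}\,,\qquad \kappa:=n^{14}\,.
\]
Let $\calC_0,\dotsc,\calC_J$, with $J\leq n^2$, be partitions of $\R^s$ into
half-open axis-parallel cubes with sides $R_0,\dotsc,R_J$. We assume that
$\calC_{i+1}$ refines $\calC_i$ and that $R_{i+1}\leq R_i/\kappa$. The ratios
$R_i/R_{i+1}$ may be arbitrarily large. Let $\mu$ be a finitely supported
probability measure on $\R^s$, and discard all cubes of measure zero. Write
$p(C)$ for the center of a cube $C$. The {\it children} of $C\in\calC_i$ are the
cubes of $\calC_{i+1}$ that it contains.

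Fix a unit vector $u$. For a child $C'$ of $C\in\calC_i$, let $q_u(C')$ be the
fraction of the mass of $C$ that lies in children $C''$ with
\[
   |\langle u,\,p(C'')-p(C')\rangle|\ \leq\ 2\omega R_i\,.
\]
Define $W_u:=1$ on $\calC_0$, and inductively $W_u(C'):=W_u(C)/q_u(C')$. Thus
$W_u$ is large where $\mu$ spreads out in the direction $u$ at many scales. Let
\[
   Z_u\ :=\ \bigl\{F=0\,,\ \
   \langle u,\nabla F\rangle^2-(1-\delta^2)|\nabla F|^2>0\bigr\}
\]
be the part of the hypersurface whose normal is close to $\pm u$.

\begin{theorem}\label{Thm:cubes}
 If $F$ has format $s$, then
\[
   \sum_{C\in\calC_J,\ C\cap Z_u\neq\emptyset}\mu(C)\,W_u(C)\ \leq\ n^{O(s^2)}\,.
\]
\end{theorem}

\section{Proof of Theorem~\ref{Thm:sketch}}

Set $\gamma:=K\sqrt{ns}\,(\log n)^{3/2}$, where $K$ is a large absolute constant.
We must achieve entropy $O(s\gamma)$. If $14s(\gamma+1)>n/3$, we may take any $L$
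whose first coordinate is $\sum_k2^kx_k$. So assume that
\begin{equation}\label{Eq:small}
   14s(\gamma+1)\ \leq\ n/3\,.
\end{equation}
Then $n\geq2s^3$, and we may make $n$ as large as we wish by the choice of $K$.

Subtracting a small positive regular value from $F$, we may assume that $0$ is a
regular value of $F$ and that $F(Ax)$ never vanishes. We may then perturb $A$ so
that its entries are algebraically independent over $\mathbb Q$. Neither step
changes $f$.

Let $X$ be any random vector in $\R^s$ with finitely many values. For a positive
semidefinite matrix $Q$, an {\it observation of precision $Q$} is $Q^{1/2}X+G$,
where $G$ is an independent standard Gaussian vector. Write $I_X(Q)$ for its
mutual information with $X$. Independent observations are together equivalent to
one whose precision is the sum of theirs. In particular, if $Q\preceq Q'$, then
an observation of precision $Q$ can be simulated from one of precision $Q'$. We
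also have
\begin{equation}\label{Eq:variance}
   I_X(Q)\ \leq\ \tfrac12\,\E\,|Q^{1/2}(X-y)|^2
   \qquad\mbox{for every }y\in\R^s\,.
\end{equation}
For a unit vector $u$ and $j\geq0$, put
\[
   Y_j:=X+\kappa^jG\qquad\mbox{and}\qquad
   U_j:=\langle u,X\rangle+\kappa^jG'/n\,,
\]
with $G'$ a further independent standard Gaussian. Then $Y_j$ and the pair
$(Y_j,U_j)$ are equivalent to observations of precisions
\[
   Q_j:=\kappa^{-2j}\Id\qquad\mbox{and}\qquad
   Q'_j:=\kappa^{-2j}(\Id+n^2uu^T)\,.
\]
These form a chain,
\begin{equation}\label{Eq:chain}
   Q'_0\ \succeq\ Q_0\ \succeq\ Q'_1\ \succeq\ Q_1\ \succeq\ \dotsb\,.
\end{equation}
Define the {\it spread} of $X$ in the direction $u$ by
\[
   \Gamma_u(X)\ :=\ \sum_{j\geq0}I(X;U_j\mid Y_j)
   \ =\ \sum_{j\geq0}\bigl(I_X(Q'_j)-I_X(Q_j)\bigr)\,.
\]
The series converges by~\eqref{Eq:variance}. We need three facts about it.

\begin{lemma}\label{L:coordinates}
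 There is an invertible matrix $P$ such that $X=PAx$ satisfies
 $I(X;Y_0)\leq14s(\gamma+1)+1$ and $\Gamma_u(X)\geq\gamma$ for every unit vector
 $u$.
\end{lemma}

In the next two lemmas, $A$ may be any real $s\times n$ matrix.

\begin{lemma}\label{L:robust}
 If $\tilde x$ is uniform on a subset of $\{0,1\}^n$ of density at least
 $e^{-\ell}$, then for every unit vector $u$,
\[
   \Gamma_u(A\tilde x)\ \geq\ \Gamma_u(Ax)-1-\sqrt{n\ell}\,\log(2n)\,.
\]
\end{lemma}

\begin{lemma}\label{L:grids}
 Let $\mu$ be the law of $X=Ax$. There are partitions $\calC_0,\dotsc,\calC_J$ as
 in Theorem~$\ref{Thm:cubes}$, each a translate of a cubical grid, and a set of
 {\rm safe} inputs of density at least $1-1/n$, with the following properties.
 Write $C(y)$ for the cube of $\calC_J$ containing $y$.
 \begin{enumerate}
  \item[$(1)$] $H(C(X))\leq I(X;Y_0)+3$.
  \item[$(2)$] For every random safe input $\tilde x$ and every unit vector $u$,
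\[
   \Gamma_u(A\tilde x)\ \leq\ \E\log W_u(C(A\tilde x))+\log n+3\,.
\]
 \end{enumerate}
 In $(2)$, the weight $W_u$ is the one defined by $\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{Thm:sketch}$]
 Replace $A$ by $PA$ and $F$ by $F\circ P^{-1}$, with $P$ from
 Lemma~\ref{L:coordinates}, and then apply Lemma~\ref{L:grids}. Choose $L$ so
 that $\lfloor Lx\rfloor$ indexes the cube $C(Ax)$. Its entropy is $O(s\gamma)$.
 The sign of $F$ is constant on a cube that misses $\{F=0\}$. So it suffices to
 show that $C(Ax)$ meets $\{F=0\}$ with probability at most $3/n$.

 Fix a $(\delta/2)$-net of at most $n^{13s}$ unit vectors. The sets $Z_u$ for $u$
 in this net cover $\{F=0\}$. Let $B_u$ be the set of safe inputs $x$ with
 $W_u(C(Ax))<e^{\gamma/2}$. If $B_u$ had density at least $n^{-14s}$, then
 Lemmas~\ref{L:robust} and~\ref{L:grids}(2), with $\tilde x$ uniform on $B_u$,
 would give
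\[
   \gamma-1-\sqrt{14ns\log n}\,\log(2n)\ \leq\ \gamma/2+\log n+3\,.
\]
 This is false when $K$ is large. Thus, outside a set of inputs of density at
 most $1/n+n^{-s}\leq2/n$, we have $W_u(C(Ax))\geq e^{\gamma/2}$ for all $u$ in
 the net. By Theorem~\ref{Thm:cubes}, the inputs with this property whose cube
 meets $\{F=0\}$ have density at most
\[
   n^{13s}\cdot n^{O(s^2)}\cdot e^{-\gamma/2}\,.
\]
 As $n\geq s^3$, we have $\gamma\geq Ks^2\log n$, and so this is at most $1/n$
 when $K$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:coordinates}$]
 Let $u$ be a unit vector. The integer vectors $v$ with $\langle u,Av\rangle=0$
 span a space of dimension less than $s$. Indeed, $s$ independent ones would give
 a nontrivial polynomial relation $\det(Av_1,\dotsc,Av_s)=0$ among the entries of
 $A$. An affine space of dimension less than $s$ contains at most $2^s$ points of
 $\{0,1\}^n$, and so
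\[
   H(\langle u,Ax\rangle)\ \geq\ (n-s)\log2\ >\ n/3\,.
\]
 Now $I_{Ax}(\lambda uu^T)$ is continuous in $u$ and increases to this entropy as
 $\lambda\to\infty$. By compactness of the sphere, there is a $\lambda_0$ with
 $I_{Ax}(\lambda_0uu^T)>n/3$ for all $u$.

 Put $r:=(\gamma+1)/\log(1+n^2)$. By~\eqref{Eq:small},
 $rs\log\kappa^2\leq14s(\gamma+1)\leq n/3$. For positive definite $Q$, define
\[
   \Theta(Q)\ :=\ \sum_{j\geq0}I_{Ax}(\kappa^{-2j}Q)\ -\ r\log\det Q\,.
\]
 Let $\lambda$ be the largest eigenvalue of $Q$. If $\lambda\geq\lambda_0$, then
 at least $\log(\lambda/\lambda_0)/\log\kappa^2$ terms of the sum exceed $n/3$.
 So the sum is at least $rs\log(\lambda/\lambda_0)$, and this also holds when
 $\lambda<\lambda_0$. Since $\det Q\leq\lambda^s$, we see that $\Theta$ is
 bounded below by $-rs\log\lambda_0$.

 Choose $Q$ with $\Theta(Q)\leq\inf\Theta+1$, and put $P:=Q^{1/2}$. Comparing $Q$
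 with $P(\Id+n^2uu^T)P$ and with $\kappa^{-2}Q$ gives
\[
   \Gamma_u(X)-r\log(1+n^2)\geq-1\qquad\mbox{and}\qquad
   -I(X;Y_0)+rs\log\kappa^2\geq-1\,.
\]
 These imply the two assertions.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:robust}$]
 Let $V$ be a finite random variable jointly distributed with $X$, both
 independent of the Gaussian noise. Write $\Gamma_u(X\mid V)$ for the average
 spread of the conditional laws of $X$. Let $\iota(Q)$ be the mutual information
 between $V$ and an observation of $X$ of precision $Q$. The chain rule gives
\[
   \Gamma_u(X)-\Gamma_u(X\mid V)\ =\
   \sum_{j\geq0}\bigl(\iota(Q'_j)-\iota(Q_j)\bigr)\,.
\]
 The function $\iota$ is monotone along the chain~\eqref{Eq:chain} and takes
 values in $[0,H(V)]$. Hence
\begin{equation}\label{Eq:condition}
   0\ \leq\ \Gamma_u(X)-\Gamma_u(X\mid V)\ \leq\ H(V)\,.
\end{equation}

 Marton's inequality~\cite{Ma} states that a law on $\{0,1\}^n$ with relative
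 entropy at most $\ell$ from the uniform law can be coupled with the uniform law
 at expected Hamming distance at most $\sqrt{n\ell/2}$. Couple $\tilde x$ and $x$
 in this way, and let $V:=\tilde x-x$. The sum of $(2n)^{-\|v\|_1}$ over
 $v\in\{-1,0,1\}^n$ is $(1+1/n)^n\leq e$, so Gibbs' inequality gives
\[
   H(V)\ \leq\ 1+\log(2n)\,\E\|V\|_1\ \leq\ 1+\sqrt{n\ell}\,\log(2n)\,.
\]
 Given $V$, the vectors $A\tilde x$ and $Ax$ differ by a constant, which does not
 affect the spread. Two applications of~\eqref{Eq:condition} give
\[
   \Gamma_u(A\tilde x)\ \geq\ \Gamma_u(A\tilde x\mid V)\ =\ \Gamma_u(Ax\mid V)
   \ \geq\ \Gamma_u(Ax)-H(V)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:grids}$]
 Let $\calJ$ be the set of $j\geq1$ such that the distance between some two
 values of $X$ lies in $[\kappa^{j-1},\kappa^{j+1}]$. Taking every third element
 of $\calJ$ gives $M\geq|\calJ|/3$ vectors $v_i\in\{-1,0,1\}^n$ with
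 $|Av_{i+1}|\geq2|Av_i|>0$. The subset sums of the $Av_i$ are distinct, and hence
 so are those of the $v_i$. Thus $2^M\leq(2M+1)^n$, and
 $J:=|\calJ|=O(n\log n)$ is at most $n^2$.

 For each $j\in\calJ\cup\{0\}$, take the grid of side $n^6\kappa^j$ with a vertex
 at a common point $\xi$. Ordered from coarse to fine, these grids are
 $\calC_0,\dotsc,\calC_J$. Call an input safe if, for each such $j$, its image
 under $A$ is at distance more than $n\kappa^j$ from the boundary of its cube. If
 $\xi$ is uniform modulo the coarsest lattice, then a given input is unsafe with
 probability at most $(n^2+1)\cdot2sn^{-5}\leq1/n$. Fix $\xi$ so that the unsafe
 inputs have density at most $1/n$.

 For a safe input, $Y_j$ lies outside the cube of side $n^6\kappa^j$ containing
 $X$ with probability at most $2se^{-n^2/2}$. So $Y_0$ predicts $C(X)$ with error
 probability at most $2/n$. There are at most $2^n$ possible cubes, and Fano's
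 inequality gives $H(C(X)\mid Y_0)\leq3$. This proves (1).

 For (2), let $Y_j$ and $U_j$ now be the observations of $\tilde X:=A\tilde x$.
 We estimate three kinds of terms of $\Gamma_u(\tilde X)$.

 {\it The term $j=0$.} The variable $U_0-\langle u,Y_0\rangle$ is Gaussian with
 variance $1+n^{-2}$, while the noise in $U_0$ has variance $n^{-2}$. So this
 term is at most $\frac12\log(1+n^2)\leq\log n+1$.

 {\it The terms $j\in\calJ$.} Let $C$ be the cube of side $R=n^6\kappa^j$
 containing $\tilde X$, and let $C'$ be its child containing $\tilde X$. Since
 $U_j$ and $Y_j$ are independent given $\tilde X$,
\[
   I(\tilde X;U_j\mid Y_j)\ \leq\ H(C\mid Y_j)+I(\tilde X;U_j\mid C)\,.
\]
 The first term on the right is at most $n^{-4}$, by Fano's inequality. The
 second is at most the expected relative entropy of the law of $U_j$ given
 $\tilde X$ from any reference law depending only on $C$. For this reference,
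 take the law that $U_j$ would have if $\tilde X$ were drawn from
 $\mu(\,\cdot\mid C)$. It is a mixture of Gaussians with standard deviation
 $\kappa^j/n$. Components of total weight $q_u(C')$ have means within
\[
   2\omega R+\sqrt s\,R/\kappa\ \leq\ 3\omega R\ =\ 3n^{-3}\kappa^j
\]
 of $\langle u,\tilde X\rangle$. Discard the other components and use convexity.
 The relative entropy is then at most $\log(1/q_u(C'))+\frac12(3n^{-2})^2$.
 Summing over $\calJ$, these terms contribute at most
 $\E\log W_u(C(\tilde X))+1$.

 {\it The remaining terms.} Their indices form at most $n^2+1$ maximal intervals
 $[j_1,j_2]$, the last with $j_2=\infty$. For such an interval, no distance
 between values of $X$ lies in $[\kappa^{j_1-1},\kappa^{j_2+1}]$. So the values
 fall into clusters of diameter less than $\kappa^{j_1-1}$, at mutual distances
 more than $\kappa^{j_2+1}$. Let $V$ be the cluster of $\tilde X$. Conditioning
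 on $V$ and using~\eqref{Eq:variance} gives
\[
   I_{\tilde X}(Q'_{j_1})\ \leq\ H(V)+n^2\kappa^{-2}\,.
\]
 If $j_2<\infty$, then $Y_{j_2}$ determines $V$ unless $|G|\geq\kappa/2$, so that
 $I_{\tilde X}(Q_{j_2})\geq H(V)-n^{-4}$ by Fano's inequality. If $j_2=\infty$,
 then $H(V)=0$ and the same holds with $Q_\infty:=0$. By~\eqref{Eq:chain}, the
 interval contributes at most
\[
   I_{\tilde X}(Q'_{j_1})-I_{\tilde X}(Q_{j_2})\ \leq\ 2n^{-4}\,.
\]
 All the intervals together contribute at most $1$, which proves (2).
\end{proof}

\section{Proof of Theorem~\ref{Thm:cubes}}

We use Khovanskii's form of B\'ezout's theorem.

\begin{proposition}[{Khovanskii~\cite[\S3.12]{Kh}}]\label{P:Kh}
 Let $g_1,\dotsc,g_s$ be Pfaffian functions on $\R^s$ of degrees
 $\beta_1,\dotsc,\beta_s$ in a common chain of length $s$ and degree $\alpha$.
 The number of non-degenerate solutions of $g_1=\dotsb=g_s=0$ is at most
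\[
   2^{\binom s2}\,\beta_1\dotsb\beta_s\,(s\alpha+\beta_1+\dotsb+\beta_s)^s\,.
\]
\end{proposition}

All functions below are Pfaffian in the chain of $F$. A {\it piece} $Z$ of
dimension $e$ is specified by equations $g=(g_1,\dotsc,g_{s-e})$ and inequalities
$h_1,\dotsc,h_t$. It is the manifold of points $z\in\R^s$ where $g=0$, every
$h_a>0$, and $dg$ has rank $s-e$. For a set $S$ of $e$ coordinate indices, let
$\Delta_S$ be the minor of $dg$ on the columns outside $S$. It is nonzero exactly
where the coordinates $z_S$ are local coordinates on $Z$. Put
\[
   \Phi_S\ :=\ \Delta_S^2\,h_1\dotsb h_t\,.
\]
For $c\in\R^S$ and $B\subset\R^s$, let $N(Z,S,c;B)$ be the number of points of
$Z\cap B$ with $z_S=c$ and $\Delta_S\neq0$.

We use two operations on pieces. The {\it flattening} $Z^S$ has the additional
inequality
\[
   s^2\Delta_S^2-\sum_{S'}\Delta_{S'}^2\ >\ 0\,,
\]
where $S'$ runs over the $e(s-e)$ sets obtained from $S$ by exchanging one index.
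Choosing a minor of largest absolute value shows that the flattenings cover $Z$.
By Cramer's rule, every tangent vector $v$ to $Z^S$ satisfies
\begin{equation}\label{Eq:flat}
   |v|\ \leq\ 2s\,|v_S|\,.
\end{equation}
For $e\geq1$ and $\eta>0$, the {\it cut} $Z[S,\eta]$ has the additional equation
$\Phi_S=\eta$. It is a piece of dimension $e-1$.

Cuts arise when we follow curves. Let $k\in S$, fix the coordinates $z_{S-k}$,
and let $\Sigma$ be the resulting curve in $Z\cap\{\Delta_S\neq0\}$. It has $z_k$
as a local coordinate. Suppose that $\eta>0$ is a regular value of $\Phi_S$ on
$\Sigma$. From a point with $\Phi_S>\eta$, move along $\Sigma$ with $z_k$
changing at unit speed. The set $\{g=0,\ h_a\geq0,\ \Phi_S\geq\eta\}$ is closed
in $\R^s$ and lies in $Z\cap\{\Delta_S\neq0\}$. So the path can be continued for
as long as it stays bounded and $\Phi_S>\eta$. If it reaches $\Phi_S=\eta$, we
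say that it {\it stops}. By regularity of $\eta$, it stops at a point of the cut
$Z[S,\eta]$ where the minor $\Delta_{S-k}$ of that cut is nonzero. Paths that
start at distinct points with the same value of $z_k$ and move in the same
direction are disjoint.

Let $\calP_{s-1}:=\{Z_u\}$, and let $\calP_{e-1}$ consist of all cuts of the
pieces in $\calP_e$ and all cuts of their flattenings. These pieces and their
flattenings lie in $Z_u$, so their tangent vectors satisfy
\begin{equation}\label{Eq:height}
   |\langle u,v\rangle|\ \leq\ \delta\,|v|\,.
\end{equation}
Consider the sum of $s\alpha$ and the degrees of all the functions specifying a
piece. It bounds the degrees of the minors, so each operation multiplies it by at
most $4$. It is $2^{O(s)}$ for $Z_u$, and we perform at most $2s$ operations. By
Proposition~\ref{P:Kh}, all the numbers $N(Z,S,c;\R^s)$ for these pieces and
their flattenings have a common bound
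\[
   D\ =\ 2^{O(s^2)}\,.
\]

Write $w(C):=\mu(C)W_u(C)$. For $C\in\calC_i$ and $\lambda\geq1$, let
$B_\lambda(C)$ be the closed ball of radius $3\lambda s^2R_i$ about $p(C)$ in the
maximum norm. Define
\begin{align*}
   a_e(i)\ &:=\ \sup_{Z,S}\ \sum_{C\in\calC_i}w(C)\,\max_cN(Z^S,S,c;B_s(C))\,,\\
   b_e(i)\ &:=\ \sup_{Z,S}\ \sum_{C\in\calC_i}w(C)\,\max_cN(Z,S,c;B_1(C))\,,
\end{align*}
where $Z\in\calP_e$ and $|S|=e$. Set $b_{-1}(i):=0$. These quantities control one
another.

\begin{lemma}\label{L:recursion}
 For $0\leq e\leq s-1$, we have
 \begin{enumerate}
  \item[$(1)$] $a_e(i+1)\leq a_e(i)+n^{11}\,b_{e-1}(i)$ for $0\leq i<J$,
  \item[$(2)$] $b_e(i)\leq n^{4s}\max_{e'\leq e}a_{e'}(i)$ for $0\leq i\leq J$.
 \end{enumerate}
\end{lemma}

It is essential that $a_e(i)$ has coefficient $1$ in (1). We lose a factor only
when the dimension drops, and not at each scale.

\begin{proof}[Proof of Theorem~$\ref{Thm:cubes}$]
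 The weights $w$ on $\calC_0$ sum to $1$, so $a_e(0)\leq D$. Let $a^*_e$ be the
 maximum of $a_{e'}(i)$ over all $e'\leq e$ and all $i$. By
 Lemma~\ref{L:recursion},
\[
   a^*_0\leq D\qquad\mbox{and}\qquad a^*_e\leq D+Jn^{4s+11}a^*_{e-1}\,.
\]
 Hence $a^*_{s-1}\leq n^{O(s^2)}$. At each point of $Z_u$, one of the $s$ minors
 $\Delta_S$ is nonzero. The sum in the theorem is therefore at most
 $s\,b_{s-1}(J)\leq sn^{4s}a^*_{s-1}\leq n^{O(s^2)}$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:recursion}$]
 Call $\langle u,z\rangle$ the {\it height} of a point $z$, and give a cube the
 height of its center. Fix $C\in\calC_i$ and an interval of length $2\omega R_i$.
 If the children of $C$ with heights in this interval have total mass $\theta$,
 then each of them has $q_u\geq\theta/\mu(C)$. Summing over these children gives
\begin{equation}\label{Eq:window}
   \sum w(C')\ \leq\ w(C)\,.
\end{equation}
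 The heights of all children of $C$ are covered by $n^{10}$ such intervals, so
 their total weight is at most $n^{10}w(C)$.

 For (1), fix a flattening $Z^S$, and let $\Phi_S$ be the function belonging to
 it. For each $C'\in\calC_{i+1}$, choose $c(C')$ attaining the maximum in the
 definition of $a_e(i+1)$, and consider the points that it counts. If $C$ is the
 parent of $C'$, these points are within $3s^3R_{i+1}+R_i/2\leq R_i$ of $p(C)$ in
 the maximum norm. Move $z_S$ from $c(C')$ to $p(C)_S$, one coordinate at a time,
 and follow each point along $Z^S$. Only finitely many starting points and curves
 $\Sigma$ occur. We may therefore choose a single $\eta>0$ that is less than
 $\Phi_S$ at every starting point and is a regular value on every curve.

 By~\eqref{Eq:flat}, each path has length at most $2s^2R_i$, so it remains in
 $B_1(C)$. By~\eqref{Eq:height}, its height differs from the height of $C'$ by at
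 most
\[
   3s^4R_{i+1}+2\delta s^2R_i\ \leq\ 5n^{-10}R_i\ \leq\ \omega R_i\,.
\]
 A path that does not stop ends at a point $z$ counted by
 $N(Z^S,S,p(C)_S;B_s(C))$. This point is reached at most once from each child,
 and only from children whose heights are within $\omega R_i$ of its own.
 By~\eqref{Eq:window}, these children have total weight at most $w(C)$. So the
 paths that do not stop contribute at most $a_e(i)$.

 The number of paths from one child that stop while $z_k$ is moving is at most
\[
   \max_c\,N\bigl(Z^S[S,\eta],\,S-k,\,c;\,B_1(C)\bigr)\,.
\]
 Sum this over the children with their weights, over $C$, and over $k\in S$. As
 $Z^S[S,\eta]\in\calP_{e-1}$, the paths that stop contribute at most
 $sn^{10}b_{e-1}(i)$. This proves (1). When $e=0$, all paths are constant and
 none stops.

 For (2), we replace fixed coordinates by averaged ones, one at a time. Put
 $\rho:=3s^2R_i$. For $0\leq r\leq e$, let $M_r$ be the supremum of
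\begin{equation}\label{Eq:mixed}
   \sum_{C\in\calC_i}w(C)\,\rho^{-|T|}\int_{\R^T}
   N\bigl(Z,\,S\cup T,\,(c(C),y);\,B_{s-r}(C)\bigr)\,dy\,.
\end{equation}
 Here $Z\in\calP_{e'}$ for some $e'\leq e$, the sets $S$ and $T$ are disjoint
 with $|S|=r$ and $|T|=e'-r$, and the points $c(C)\in\R^S$ are arbitrary. The
 integrands are bounded by $D$ and have bounded support. Taking $T=\emptyset$
 shows that $b_e(i)\leq M_e$. We claim that
\begin{equation}\label{Eq:step}
   M_r\ \leq\ 2(s+1)\,M_{r-1}\qquad\mbox{for }1\leq r\leq e\,.
\end{equation}

 Fix the data in~\eqref{Eq:mixed} and an index $k\in S$, and write
 $\Phi:=\Phi_{S\cup T}$. For all small $\eta>0$, the points with $\Phi>\eta$
 contribute at least half of~\eqref{Eq:mixed}. Apply Sard's theorem to the map
 $(z_T,\Phi)$ on each of the finitely many manifolds
\[
   \{z\in Z\ :\ \Delta_{S\cup T}\neq0,\ z_{S-k}=c(C)_{S-k}\}\,.
\]
 By Fubini's theorem, we may choose such a small $\eta$ which, for every $C$ and
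 almost every $y$, is a regular value of $\Phi$ on the curve $z_T=y$ in this
 manifold.

 Fix such $C$ and $y$. From each counted point with $\Phi>\eta$, follow the curve
 with $z_k$ increasing, until the path stops or some coordinate has changed by
 $\rho$. These arcs are disjoint and lie in $B_{s-r+1}(C)$. The number that stop
 is at most
\[
   N\bigl(Z[S\cup T,\eta],\,(S-k)\cup T,\,(c(C)_{S-k},y);\,B_{s-r+1}(C)\bigr)\,.
\]
 On any other arc, some coordinate $z_l$ with $l\notin(S-k)\cup T$ sweeps out an
 interval of length $\rho$, and it takes almost every value in that interval with
 nonzero derivative. So the number of these arcs is at most
\[
   \sum_l\frac1\rho\int_\R
   N\bigl(Z,\,(S-k)\cup T\cup\{l\},\,(c(C)_{S-k},y,t);\,B_{s-r+1}(C)\bigr)\,dt\,.
\]
 After integrating over $y$ and summing over $C$ as in~\eqref{Eq:mixed}, the two
 kinds of arcs contribute at most $M_{r-1}$ and $sM_{r-1}$. This
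 proves~\eqref{Eq:step}.

 When $r=0$, the integral in~\eqref{Eq:mixed} is the volume of a coordinate
 projection of $Z\cap B_s(C)$, counted with multiplicity. It is at most the
 $e'$-dimensional volume of $Z\cap B_s(C)$, which for $e'=0$ is its cardinality.
 Cover $Z$ by its at most $2^s$ flattenings $Z^{S'}$. The cube $B_s(C)$ has side
 $2s\rho$, so by~\eqref{Eq:flat} the volume of $Z^{S'}\cap B_s(C)$ is at most
\[
   (2s)^{e'}(2s\rho)^{e'}\max_cN(Z^{S'},S',c;B_s(C))\,.
\]
 Thus $M_0\leq(8s^2)^s\max_{e'\leq e}a_{e'}(i)$. With~\eqref{Eq:step}, this gives
 $b_e(i)\leq(32s^3)^s\max_{e'\leq e}a_{e'}(i)$, and (2) follows as
 $32s^3\leq n^4$.
\end{proof}

\end{document}
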